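\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\GG}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\VV}{\mathcal V}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diver}{div}

\theoremstyle{plain}
\newtheorem*{mt}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Physical measures and mixing for dissipative systems driven by deterministic chaos}
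\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study dissipative systems, such as the 2d Navier--Stokes equations with arbitrary viscosity, whose external force is read off an orbit of an expanding map of a torus. These systems contain no randomness. We prove that, if the expansion rate and the dimension of the torus are large, then for almost every choice of the function defining the force there are finitely many physical measures, and they describe almost all trajectories. Thus Palis's finiteness conjecture is true in this class. If the free system is stable and the force is small at a fixed point of the expanding map, the physical measure is unique and exponentially mixing. Nothing is assumed about Lyapunov exponents or spectral gaps. The proof resembles the scheme of Kuksin and Shirikyan for stationary noises: a Markovian lifting, linearised controllability, and a Newton-type coupling. The conditional densities needed in that scheme do not exist here, and a transversality estimate takes their place.
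\end{abstract}

\tableofcontents

\section{Introduction}

Let $H$ and $E$ be separable Hilbert spaces, of finite or infinite dimension, and let $S:H\times E\to H$ be a smooth map. We are interested in the statistics of trajectories of the deterministic system
\begin{equation}\label{sys}
x_k=Tx_{k-1},\qquad u_k=S\bigl(u_{k-1},F(x_{k-1})\bigr),\qquad k\ge1 .
\end{equation}
Here $x_k\in\T^m=\R^m/\Z^m$, the \emph{driver} $T$ is the expanding map $x\mapsto Nx$ with an integer $N\ge2$, and $F:\T^m\to E$ is a given function. The principal example is the Navier--Stokes system in a bounded planar domain,
\begin{equation}\label{NS}
\partial_tu+\langle u,\nabla\rangle u-\nu\Delta u+\nabla p=\eta(t),\qquad \diver u=0,
\end{equation}
where the restriction of the force $\eta$ to the time interval $[k,k+1)$ is $F(T^kx_0)$. In this case $S$ is the time-$1$ resolving operator.

\subsubsection*{System \eqref{sys}}

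Write $\Phi(x,u)=(Tx,S(u,F(x)))$. A point $(x,u)$ is \emph{generic} for a probability measure $\mu$ on $\T^m\times H$ if the measures $k^{-1}\sum_{i<k}\delta_{\Phi^i(x,u)}$ converge weakly to $\mu$. We call $\mu$ \emph{physical} if, for all $u$ in a non-empty open set, $(x,u)$ is generic for $\mu$ for a set of $x$ of positive Lebesgue measure. The idea that such measures describe turbulent flows goes back to Ruelle; see~\cite{ER,Young}. Palis~\cite{Palis} conjectured that a typical dynamical system has finitely many physical measures, and that almost every point is generic for one of them.

For partially hyperbolic systems, this is known when the central Lyapunov exponents have a definite sign~\cite{BV,ABV,Dol}. Tsujii~\cite{Tsu05} removed the sign condition for generic endomorphisms of surfaces, where the centre is one-dimensional. His transversality method also gives absolutely continuous invariant measures for skew products with affine contracting fibres~\cite{Tsu01,AGT,BB}. For general nonlinear fibres, the closest work known to us is that of Giulietti, Marmi and Tanzi~\cite{GMT}. They show that a strongly expanding driver acts like a random noise, up to an error that is small but does not vanish as time goes to infinity. For PDEs, SRB measures have been constructed for periodically kicked parabolic equations near a Hopf bifurcation~\cite{LWY}, and there is a general theory of such measures in Banach spaces~\cite{BY}. These results do not give physical measures for~\eqref{NS} at an arbitrary Reynolds number.

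Much more is known when the force is random. In finite dimension, an absolutely continuous noise leaves only finitely many physical measures~\cite{Ara}. For~\eqref{NS} with random forces there are theorems on mixing~\cite{KS-book,HM,KNS} and on SRB measures~\cite{SRB}. Kuksin and Shirikyan~\cite{KS} proved exponential mixing for controllable dissipative systems driven by bounded \emph{stationary} noises; see also~\cite{GK,Kuk}. They require finite-dimensional projections of the noise to have Lipschitz densities, conditionally on the past. If $x_0$ is uniformly distributed, then $F(T^kx_0)$ is a bounded stationary process too. But when $F$ is injective, its conditional laws are Dirac masses. Our aim is to treat this case.

\subsubsection*{Assumptions on the mapping $S$}

We assume that $S$ is $C^2$-smooth, with first and second derivatives bounded on bounded sets, and that it has the following properties.

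\begin{itemize}\sl
\item[\bf(S1)] There are $q\in(0,1)$ and $C_0,C_1\ge0$ such that
$$\|S(u,\eta)\|\le q\|u\|+C_1\|\eta\|+C_0\quad\text{for all $u\in H$, $\eta\in E$}.$$
\item[\bf(S2)] There is a Banach space $V$, compactly embedded in $H$, such that $S$ is a $C^1$ map from $H\times E$ to $V$, bounded on bounded sets together with its derivative.
\item[\bf(S3)] For any $\theta>0$ and any bounded set $B\subset H\times E$, there is a number $C$ and an orthogonal projection $\mathsf P$ onto a finite-dimensional subspace $E_0\subset E$ such that
$$
\|D_uS(u,\eta)^*p\|\le\theta\|p\|+C\|\mathsf P D_\eta S(u,\eta)^*p\|\quad\text{for $p\in H$, $(u,\eta)\in B$}.
$$
\end{itemize}

Condition (S3) is approximate linearised controllability, written in dual form and uniformly on bounded sets. It corresponds to Hypothesis (ALC) in~\cite{KS}.

\subsubsection*{Typical forces}

Let $\mathcal U$ be an open subset of $C^r(\T^m,E)$. We say that a property holds for \emph{almost every} $F\in\mathcal U$ if there is a centred Gaussian random element $G$ of $C^r(\T^m,E)$ with the following property: for every $F_0\in C^r(\T^m,E)$, the probability that $F_0+G$ belongs to $\mathcal U$ and fails to have the property is zero. The property is then prevalent in $\mathcal U$ in the sense of~\cite{HSY}, and it holds on a dense subset of $\mathcal U$. An explicit $G$ is given in Section~\ref{s-forces}.

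\subsubsection*{The main result}

\begin{mt}
Let {\rm(S1)--(S3)} hold, let $R>0$, and let $r\ge2$ be an integer. There is $N_0$, and for each $N\ge N_0$ there is $m_0$, such that the following is true for any $m\ge m_0$ and almost every $F\in C^r(\T^m,E)$ with $\sup\|F\|<R$.
\begin{enumerate}[label=\rm(\alph*)]
\item The map $\Phi$ has finitely many physical measures $\mu_1,\dots,\mu_J$. They are ergodic and have compact supports. For every $u\in H$ and Lebesgue almost every $x\in\T^m$, the point $(x,u)$ is generic for one of them.
\item Suppose in addition that $C_0=0$ and $\|F(0)\|\le\varrho_0$, where $\varrho_0>0$ depends only on $S$. Then there is a single physical measure $\mu$. Moreover, there is $\beta>0$ such that, for all bounded Lipschitz functions $\varphi,\psi$ on $\T^m\times H$, all $u\in H$, and all $k\ge0$,
\begin{gather}
\Bigl|\int_{\T^m}\varphi(\Phi^k(x,u))\,\dd x-\langle\varphi,\mu\rangle\Bigr|\le C(\varphi,\|u\|)\,e^{-\beta k},\label{mix}\\
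\bigl|\langle\varphi\cdot(\psi\circ\Phi^k),\mu\rangle-\langle\varphi,\mu\rangle\langle\psi,\mu\rangle\bigr|\le C(\varphi,\psi)\,e^{-\beta k}.\label{corr}
\end{gather}
\end{enumerate}
\end{mt}

\begin{remark}
\begin{enumerate}[leftmargin=*]
\item The motion in $H$ may have any number of positive or zero Lyapunov exponents. No inertial manifold or invariant cone field in $H$ is required. To our knowledge, the result is new even for nonlinear systems with $2\le\dim H<\infty$.
\item The numbers $N_0$ and $m_0$ depend on $F$ only through $R$ and $r$. So $F$ may be arbitrarily close to a constant: an arbitrarily weak chaotic signal is enough for (a).
\item In general $J$ may exceed one. This happens if $F$ is small and $S(\cdot,0)$ has two sinks.
\item We do not prove Palis's conjecture for~\eqref{NS} with a constant or periodic force. Nor do we treat a prescribed $F$ or a driver with small $N$ and $m$. For~\eqref{NS}, our $N_0$ and $m_0$ depend on the Reynolds number.
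\end{enumerate}
\end{remark}

\subsubsection*{About the proof}

The controllability hypothesis is adapted from~\cite{KS}, and the architecture resembles that of the proof given there. One lifts the system to a Markov process that remembers the past of the force. Linearised controllability shows that a small difference between two states can be absorbed by the force. A Newton-type coupling and a Kantorovich distance then give mixing.

Our lifting, described in Section~\ref{s-chain}, is a Markov chain on graphs $u=\gamma(x)$; such graphs are the standard pairs of hyperbolic dynamics~\cite{Dol}. The noise of this chain consists of the base-$N$ digits of $x_0$. It takes finitely many values, so it cannot be shifted by a small control. Instead, we couple two graphs at distance $d$ by re-matching whole words of digits of length of order $\log(1/d)$. This brings them to distance $d^{1+c}$, except with probability $d^c$.

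The matching is obtained in Section~\ref{s-main} by duality. By (S2), at the relevant precision the future depends locally on a bounded number of linear functionals of the present state. We expand a test function in frequencies $p$ with respect to these functionals. If $p$ detects the difference between the two trajectories, then by (S3) it also detects the force at some earlier moment. Different words then produce graphs with different slopes in the direction $p$, and their contributions are orthogonal as functions of $x$. The gain from orthogonality is a power of $d$ with an exponent proportional to $m$, and it exceeds all the losses when $m$ is large.

The use of slopes to obtain orthogonality is due to Tsujii~\cite{Tsu01,AGT}. In Section~\ref{s-forces} we show that the slopes do differ for almost every $F$. We vary $DF$ at one point of an orbit without changing the orbit; devices of this kind appear in~\cite{Tsu05,KH}.

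\subsubsection*{Applications}

In Section~\ref{s-NS} we check (S1)--(S3) for the Navier--Stokes system with any $\nu>0$. When $\dim H<\infty$, conditions (S2) and (S3) hold automatically for $S(u,\eta)=S_0(u)+\eta$ with $E=H$. So the theorem also covers every $C^2$ map $S_0$ satisfying (S1), kicked by the driver.

\subsection*{Notation}

We set $I=[0,1]^m$ and write $\|\cdot\|_\infty$ for the supremum norm on $I$. The closed ball of radius $R$ in $E$ is $B_E(R)$, and $\osc f=\sup f-\inf f$. The letter $C$ and the symbol $O(\cdot)$ involve constants that may depend on $S,R,r,N,m$ and on a bound for $\|F\|_{C^2}$. They never depend on time or on the scale parameter $j$ used below.

\section{A Markov chain on the space of graphs}\label{s-chain}

\subsection{Description of the model}

Let $X\subset H$ be the closed ball of radius $(C_1R+C_0+1)/(1-q)$ centred at zero. By (S1), it is invariant for forces in $B_E(R)$, and it absorbs bounded sets. The closure $X_0$ of $S(X\times B_E(R))$ lies in the interior of $X$, and it is compact by (S2). Let $L\ge2$ bound the first two derivatives of $S$ on $X\times B_E(R)$, the product being given the sum of the norms. From now on,
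\begin{equation}\label{N0}
N\ge N_0:=L^{200},\qquad F\in C^2(\T^m,E),\qquad\sup\|F\|<R .
\end{equation}

A \emph{digit} is an element $a\in\{0,\dots,N-1\}^m$. We set $\tau_a(x)=(x+a)/N$ and, for a map $\gamma:I\to H$, define
$$
(\GG_a\gamma)(x)=S\bigl(\gamma(\tau_ax),F(\tau_ax)\bigr),\qquad x\in I .
$$
For a word $w=(a_1,\dots,a_k)$, put $\GG_w=\GG_{a_k}\circ\dots\circ\GG_{a_1}$.

Let $A=1+\|F\|_{C^2}$, and let $\Gamma$ be the set of $C^1$ maps $\gamma:I\to X_0$ with $\|D\gamma\|_\infty\le A$ and $\Lip(D\gamma)\le5A^2$. Landau's inequality gives
\begin{equation}\label{landau}
\|D\gamma-D\gamma'\|_\infty\le C\|\gamma-\gamma'\|_\infty^{1/2}\quad\text{for $\gamma,\gamma'\in\Gamma$}.
\end{equation}
Together with the Arzel\`a--Ascoli theorem, this shows that $\Gamma$ is compact for the norm $\|\cdot\|_\infty$.

Suppose $\gamma$ takes values in $X$, with $\|D\gamma\|_\infty\le A_1$ and $\Lip(D\gamma)\le A_2$. Then $\GG_a\gamma$ satisfies these bounds with the constants
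$$
LN^{-1}(A_1+A),\qquad LN^{-2}\bigl(A_2+A+(A_1+A)^2\bigr).
$$
Hence $\GG_a\Gamma\subset\Gamma$. Also, if $u\in H$ is viewed as a constant map, then $\GG_wu\in\Gamma$ for all words $w$ longer than some number depending only on $\|u\|$. Finally, for maps with values in $X$,
\begin{equation}\label{lip}
\|\GG_a\gamma-\GG_a\gamma'\|_\infty\le L\sup_{\tau_a(I)}\|\gamma-\gamma'\| .
\end{equation}

Let $x_0$ be uniformly distributed on $I$, and let $a_1,a_2,\dots$ be its digits in base $N$. They are independent and uniformly distributed, and $x_k=T^kx_0$ is uniform and independent of $a_1,\dots,a_k$. Since $x_{k-1}=\tau_{a_k}(x_k)$, the trajectory of~\eqref{sys} with $u_0=\gamma(x_0)$ is
\begin{equation}\label{lift}
u_k=\gamma_k(x_k),\qquad\text{where}\quad\gamma_k=\GG_{a_k}\gamma_{k-1},\quad\gamma_0=\gamma .
\end{equation}
The sequence $\{\gamma_k\}$ is a Feller Markov chain in $\Gamma$. We denote its Markov operator by $P$.

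\subsection{A criterion for mixing}

By a \emph{coupling of words} we mean a pair of random words $(w,w')$ of the same length, each uniformly distributed.

\begin{description}\sl
\item[(NC) Newton coupling.] There are $c\in(0,\frac12]$ and $d_0\in(0,1)$ with the following property. For any $d\in(0,d_0]$ there is an integer $\ell(d)\ge1$ with $L^{\ell(d)}\le d^{-1/2}$ such that any $\gamma,\gamma'\in\Gamma$ with $\|\gamma-\gamma'\|_\infty\le d$ admit a coupling of words of length $\ell(d)$ for which
$$
\IP\bigl\{\|\GG_w\gamma-\GG_{w'}\gamma'\|_\infty>d^{1+c}\bigr\}\le d^c .
$$
\end{description}

\begin{theorem}\label{t-crit}
Assume {\rm(S1)}, {\rm(S2)}, \eqref{N0}, and {\rm(NC)}. Then assertions {\rm(a)} and {\rm(b)} of the Main Theorem hold.
\end{theorem}

\subsection{Proof of Theorem~\ref{t-crit}}

{\it Step 1: Iteration.} Decrease $d_0$ so that $d_0^{c^2}\le\frac12$ and $d_0^c\le\frac14$. Let $\|\gamma-\gamma'\|_\infty\le d\le d_0$, and put
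$$
\mathsf d_i=d^{(1+c)^i},\qquad s_i=\ell(\mathsf d_0)+\dots+\ell(\mathsf d_{i-1}).
$$
At stage $i\ge0$, which lasts from time $s_i$ to time $s_{i+1}$, we apply (NC) with $\mathsf d_i$. The stage \emph{fails}, at time $s_{i+1}$, if it leaves the graphs more than $\mathsf d_{i+1}$ apart; the iteration then stops.

Since $\ell(d)\le C\log(1/d)$, we have $s_{i+1}\le C\log(1/\mathsf d_i)$. So there is $\alpha>0$ such that the probability of a failure at stage $i$ is at most
\begin{equation}\label{fail}
\maths\mathsf d_i^{\,c}\le e^{-\alpha s_{i+1}}.
\end{equation}
The total probability of failure is at most $\sum_i\mathsf d_i^{\,c}\le2d^c\le\frac12$.

Given a time $k\in[s_i,s_{i+1})$, we carry out only the stages $0,\dots,i-1$, and then use the same digits for both chains. If no failure has occurred, then by~\eqref{lip}
\begin{equation}\label{close}
\|\gamma_k-\gamma_k'\|_\infty\le L^{\ell(\mathsf d_i)}\mathsf d_i\le\mathsf d_i^{1/2}\le\min\bigl(d^{1/2},e^{-\alpha k}\bigr).
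\end{equation}
Hence every Lipschitz function $f:\Gamma\to\R$ satisfies
\begin{equation}\label{equi}
|P^kf(\gamma)-P^kf(\gamma')|\le2d^c\osc f+\Lip(f)\min\bigl(d^{1/2},e^{-\alpha k}\bigr).
\end{equation}

\smallskip
{\it Step 2: Stationary measures of the chain.} This step follows the classical theory of equicontinuous Markov operators~\cite{Jam}. By~\eqref{equi} and density, the family $\{P^kf\}$ is equicontinuous for each $f\in C(\Gamma)$. By the mean ergodic theorem, its Ces\`aro means converge uniformly to a function $f_*=Pf_*$, and $f-f_*$ is a uniform limit of functions $g-Pg$ with $g\in C(\Gamma)$. If $\pi$ is an ergodic stationary measure, then $f_*=\langle f,\pi\rangle$ on $\supp\pi$.

Suppose the supports of two ergodic stationary measures $\pi,\pi'$ are at distance at most $d_0$. Then~\eqref{equi} gives $|\langle f,\pi\rangle-\langle f,\pi'\rangle|\le\frac12\osc f$ for all Lipschitz $f$. So $\pi$ and $\pi'$ are not mutually singular, and therefore they coincide. Since $\Gamma$ is compact, there are finitely many ergodic stationary measures $\pi_1,\dots,\pi_J$, and their supports are disjoint.

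Start the chain from any $\gamma\in\Gamma$. By the law of large numbers for martingales with bounded increments, the time averages of $(f-f_*)(\gamma_k)$ tend to zero almost surely. The bounded martingale $f_*(\gamma_k)$ also converges. Hence the empirical measures of the chain converge almost surely to a random measure $\pi^\infty$, with $\langle f,\pi^\infty\rangle=\lim f_*(\gamma_k)$. This measure is stationary and is carried by a level set of $f_*$. Taking $f$ equal to $i$ on $\supp\pi_i$ for each $i$, we see that $\pi^\infty$ is one of the $\pi_i$. Now take $f$ equal to $1$ on $\supp\pi_i$ and to $0$ on the other supports. Then
\begin{equation}\label{basin}
\IP\{\pi^\infty=\pi_i\}=f_*(\gamma).
\end{equation}
So this probability is continuous in $\gamma$ and equals $1$ on $\supp\pi_i$.

\smallskip
{\it Step 3: Proof of\/ {\rm(a)}.} For a bounded Lipschitz function $\varphi$ on $\T^m\times H$, set $\bar\varphi(\gamma)=\int_I\varphi(x,\gamma(x))\,\dd x$. Define $\mu_i$ by $\langle\varphi,\mu_i\rangle=\langle\bar\varphi,\pi_i\rangle$. By~\eqref{lift}, this is a $\Phi$-invariant measure on $\T^m\times X_0$.

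The variable $Y_k=\varphi(x_k,u_k)-\bar\varphi(\gamma_k)$ has zero mean conditionally on $a_1,\dots,a_k$. For $s<k$, the variable $Y_s$ is within $CN^{s-k}$ of a function of $a_1,\dots,a_k$. So $|\E\,Y_sY_k|\le CN^{s-k}$, and the time averages of $Y_k$ tend to zero almost surely. By Step~2, for every $\gamma\in\Gamma$ and almost every $x$, the point $(x,\gamma(x))$ is generic for some $\mu_i$. The same is true for $(x,u)$ with any $u\in H$, since constant graphs are absorbed by $\Gamma$.

By~\eqref{basin}, $\mu_i$-almost every point is generic for $\mu_i$, so $\mu_i$ is ergodic. To see that it is physical, take $\gamma\in\supp\pi_i$, and let $w$ consist of $k$ zero digits. Then $\GG_w\gamma\in\supp\pi_i$, and by~\eqref{lip}, for $u\in X$,
$$
\|\GG_wu-\GG_w\gamma\|_\infty\le L^k\bigl(\|u-\gamma(0)\|+CN^{-k}\bigr).
$$
This is small if $k$ is large and $u$ is then taken close to $\gamma(0)$. It remains to use~\eqref{basin}. Clearly there are no other physical measures.

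\smallskip
{\it Step 4: Proof of\/ {\rm(b)}.} If $C_0=0$, then $\|D_uS(0,0)\|\le q$. Choose $\varrho>0$ and $q'<1$ such that $\|D_uS(u,\eta)\|\le q'$ for $\|u\|,\|\eta\|\le\varrho$. Then choose $\varrho_0\le\varrho/2$ with $4C_1\varrho_0\le(1-q)\varrho$.

Let $w$ consist of $k$ zero digits. The forces entering $\GG_w$ are $F(N^{-l}x)$ for $l=k,\dots,1$. Their norms are at most $2\varrho_0$, except in a bounded number of final steps. By (S1), after a bounded number of initial steps, and until those final steps, the states lie in the ball of radius $\varrho$. Hence $\|\GG_w\gamma-\GG_w\gamma'\|_\infty\le C(q')^k$ for all $\gamma,\gamma'\in\Gamma$. Fix $k=k_0\ge1$ for which this is at most $d_0$.

Given any $\gamma,\gamma'\in\Gamma$, we first use the same $k_0$ digits for both chains. If they are not all zero, we declare a failure at time $k_0$. Otherwise we run the iteration of Step~1 with $d=d_0$. By~\eqref{fail}, the failure time $\tau$ satisfies
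$$
\IP\{\tau<\infty\}\le1-\tfrac12N^{-mk_0},\qquad\IP\{\tau=s\}\le Ce^{-\alpha s}.
$$
So there are $\beta\in(0,\alpha)$ and $\vartheta<1$, independent of $\gamma,\gamma'$, such that $\E\,e^{\beta\tau}\mathbf1_{\{\tau<\infty\}}\le\vartheta$.

Let $\Delta_k$ be the supremum, over $\gamma,\gamma'\in\Gamma$, of the Kantorovich distance between the laws of $\gamma_k$ and $\gamma_k'$. Restarting after a failure and using~\eqref{close}, we get
$$
\Delta_k\le Ce^{-\alpha k}+\sup_{\gamma,\gamma'}\E\,\Delta_{k-\tau}\mathbf1_{\{\tau\le k\}} .
$$
By induction, $\Delta_k\le C(1-\vartheta)^{-1}e^{-\beta k}$. Thus $J=1$, and~\eqref{mix} follows by applying this bound to $\bar\varphi$.

For~\eqref{corr}, write $\mu$ as an average of measures on graphs $\gamma\in\Gamma$ and condition on the first $s=\lfloor k/2\rfloor$ digits of $x$. This determines $\varphi(x,\gamma(x))$ up to $O(N^{-s})$. The conditional mean of $\psi\circ\Phi^k$ is $\langle\psi,\mu\rangle+O(e^{-\beta(k-s)})$. Decreasing $\beta$, we obtain~\eqref{corr}.\qed

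\section{Main results}\label{s-main}

\subsection{Formulation of the main theorem}\label{s-form}

Fix $N\ge N_0$ and $r\ge2$. Let $\mathsf P$ and $E_0$ be given by (S3) with $\theta=N^{-10}$ and $B=X\times B_E(R)$. Let $\kappa$ and $M$ be given by Lemma~\ref{l-cover} of the Appendix with $\theta=\frac12N^{-400r}$. None of these depends on $m$ or $F$. We assume that
\begin{equation}\label{m0}
m\ge m_0:=200\,rM .
\end{equation}

For a large integer $j$, put
$$
h=N^{-j},\qquad n=8rj,\qquad\delta=N^{-n}=h^{8r},\qquad t=20n .
$$
With this choice, Lemma~\ref{l-cover} works at precision $(2\theta)^j=\delta^{50}$, and $\kappa^j\le N^{Mj}\le\delta^{-M}$. By~\eqref{N0}, for any fixed $C$ and all large $j$,
\begin{equation}\label{slack}
Cn^CL^{100n}N^{j}\le\delta^{-1}.
\end{equation}
Thus the growth of the first and second $u$-derivatives of $\Phi^k$, for $k\le t+j$, costs at most a factor $\delta^{-1}$. We use this repeatedly.

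Let $\Psi_x(u)$ be the $H$-component of $\Phi^j(x,u)$. By~\eqref{slack},
\begin{equation}\label{Psi}
\|D_u\Psi_x\|\le\delta^{-1},\qquad\Lip_{(x,u)}(D_u\Psi)\le\delta^{-1}\quad\text{on $\T^m\times X$}.
\end{equation}

A point $x\in I$ and a word $w=(a_1,\dots,a_t)$ define a \emph{past} of the driver:
$$
x_{-l}=\tau_{a_{t-l+1}}\circ\dots\circ\tau_{a_t}(x),\qquad1\le l\le t .
$$
A state $u_{-t}\in X$ then defines $u_{-l+1}=S(u_{-l},F(x_{-l}))$, up to $u_0$. A vector $p\in H$ defines its pull-backs: $p_0=p$ and
\begin{equation}\label{pull}
p_l=D_uS(u_{-l},F(x_{-l}))^*p_{l-1},\qquad b_l=D_\eta S(u_{-l},F(x_{-l}))^*p_{l-1}.
\end{equation}
Primes denote the same objects for a second word $w'$ and a second state $u'_{-t}$, with the same $x$ and $p$.

\begin{definition}\label{d-res}
A triple $(x,w,w')$ is \emph{resonant at scale $j$} if there are $u_{-t},u'_{-t}\in X$ and $p\in H$ such that
\begin{enumerate}[label=(\roman*)]
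\item $\|p-D_u\Psi_x(u_0)^*\xi\|<1$ for some $\xi\in H$ with $\|\xi\|\le\delta^{-44}$;
\item $\max_{n<l\le2n}\|\mathsf Pb_l\|>\delta^{-37}$;
\item $\bigl|\sum_{l=1}^{19n}N^{-l}\bigl(DF(x_{-l})^*b_l-DF(x'_{-l})^*b'_l\bigr)\bigr|<2\delta^{-28}$.
\end{enumerate}
We write $\omega_j(x)$ for the proportion of pairs $(w,w')$ such that $(x,w,w')$ is resonant.
\end{definition}

In words, the frequency $p$ is relevant for the future and detects the force in the past, yet the two graphs have almost the same slope in the direction $p$. The inequalities are strict, so resonance is an open condition on $(x,F)$. Note that (i) and~\eqref{slack} imply
\begin{equation}\label{pbound}
\|p_l\|,\ \|b_l\|,\ \|p'_l\|,\ \|b'_l\|\le\delta^{-45}\quad\text{for all $l\le t$}.
\end{equation}

\begin{description}\sl
\item[(TR) Transversality.] For all sufficiently large $j$, we have $\int_I\omega_j(x)\,\dd x\le h^{6m}$.
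\end{description}

\begin{theorem}\label{t-TR}
Assume {\rm(S1)--(S3)}, \eqref{N0}, \eqref{m0}, and {\rm(TR)}. Then {\rm(NC)} holds with $c=1/50$. Consequently, assertions {\rm(a)} and {\rm(b)} of the Main Theorem hold.
\end{theorem}

Theorem~\ref{t-typ} below shows that almost every $F$ satisfies (TR). Together, the two theorems prove the Main Theorem.

\subsection{Proof of Theorem~\ref{t-TR}}

Let $j$ be large, and let $\gamma,\gamma'\in\Gamma$ satisfy $\|\gamma-\gamma'\|_\infty\le\delta^{40}$. For words $w$ of length $t$, put $U_w=\GG_w\gamma$ and $U'_w=\GG_w\gamma'$. By~\eqref{lip} and~\eqref{slack}, the images of $\gamma$ and $\gamma'$ under any common word of length at most $t$ are within $\delta^{39}$ of each other. Define
$$
W(x)=\min\,\E\min\bigl(1,\ \delta^{-43}\|\Psi_x(U_w(x))-\Psi_x(U'_{w'}(x))\|\bigr),
$$
where the outer minimum is over couplings of words of length $t$. We shall prove that
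\begin{equation}\label{key}
\int_IW(x)\,\dd x\le C\delta .
\end{equation}

{\it Step 1: Inequality~\eqref{key} implies\/ {\rm(NC)}.} Choose a uniformly distributed word $w^+$ of length $j+43n$. It determines the cube of points $x\in I$ whose expansion begins with $w^+$. In the interior of this cube take a point $x$ at which $W$ does not exceed its average over the cube. Let $(w,w')$ be an optimal coupling for $W(x)$. The concatenations $(ww^+,w'w^+)$ form a coupling of words of length $\ell=t+j+43n\le64n$.

At time $t+j$, the values of the two graphs at the point $T^jx$ are $\Psi_x(U_w(x))$ and $\Psi_x(U'_{w'}(x))$. By~\eqref{key}, these differ by at most $\delta^{43}$, except with probability $C\delta$. The point $T^jx$ lies in the cube of side $\delta^{43}$ determined by the last $43n$ digits of $w^+$. So the graphs differ by at most $C\delta^{43}$ on the whole of that cube. By~\eqref{lip} and~\eqref{slack}, at time $\ell$ their distance is at most $CL^{43n}\delta^{43}\le\delta^{42}$.

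Given a small $d$, take the largest $j$ with $\delta^{40}\ge d$. Then $\delta\le Cd^{1/40}$, so $\delta^{42}\le d^{1+1/50}$ and $C\delta\le d^{1/50}$. Also $L^\ell\le\delta^{-1}\le d^{-1/2}$. This is (NC).

\smallskip
{\it Step 2: Linearisation.} Divide $I$ into cubes of side $\rho=\delta^{28}$. Fix one of them, $Q$, and choose $\hat x\in Q$ at which $\omega_j$ does not exceed its average over $Q$.

For words $w$ with given last $j$ digits, the points $U_w(\hat x)$ lie in the image of $X$ under one and the same composition of $j$ maps. By Lemma~\ref{l-cover}(a), we can therefore split all the words of length $t$ into at most $h^{-m}\kappa^j$ \emph{cells} $\CC$, in such a way that the points $U_w(\hat x)$, $w\in\CC$, are within $C\delta^{50}$ of one of them. Call that point $z=z_\CC$, and put $\Lambda=D_u\Psi_{\hat x}(z)$. By Lemma~\ref{l-cover}(b), there is an orthogonal projection $\Pi$ of rank at most $M$ with $\|\Lambda-\Pi\Lambda\|\le2\delta^{50}$.

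For $w\in\CC$ and $x\in Q$, set
\begin{gather*}
\sigma_w=DU_w(\hat x),\qquad v_w=U'_w(\hat x)-U_w(\hat x),\\
y_w(x)=\Pi\Lambda\bigl(U_w(\hat x)-z+\sigma_w(x-\hat x)\bigr),\qquad e_w=\Pi\Lambda v_w .
\end{gather*}
Taylor's formula and~\eqref{landau} give
$$
U_w(x)=U_w(\hat x)+\sigma_w(x-\hat x)+O(\rho^2),\qquad U'_w(x)=U_w(x)+v_w+O(\rho\,\delta^{39/2}).
$$
Both points are within $C\rho$ of $z$. Using~\eqref{Psi}, we get
\begin{equation}\label{lin}
\begin{aligned}
\Psi_x(U_w(x))&=\Psi_x(z)+y_w(x)+O(\delta^{44}),\\
\Psi_x(U'_w(x))&=\Psi_x(z)+y_w(x)+e_w+O(\delta^{44}).
\end{aligned}
\end{equation}
The vectors $y_w(x)$ and $y_w(x)+e_w$ lie in the unit ball of $\Pi H$.

\smallskip
{\it Step 3: Low and high frequencies.} Fix $x\in Q$. By Kantorovich duality,
$$
W(x)=\sup_\varphi N^{-mt}\sum_w\bigl[\varphi(\Psi_x(U'_w(x)))-\varphi(\Psi_x(U_w(x)))\bigr],
$$
where $\varphi:H\to[0,1]$ runs over the functions with $\Lip(\varphi)\le\delta^{-43}$. Fix such a $\varphi$ and a cell $\CC$. Multiply the function $y\mapsto\varphi(\Psi_x(z)+y)$ on $\Pi H$ by a fixed smooth cut-off equal to $1$ on the unit ball. Then convolve it, at scale $\delta^{44}$, with a fixed Schwartz kernel of integral one whose Fourier transform is supported in the unit ball. We obtain a function
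$$
g(y)=\int_{\xi\in\Pi H,\ \|\xi\|\le\delta^{-44}}\hat g(\xi)e^{i\langle\xi,y\rangle}\dd\xi,\qquad\sup|g|+\sup|\hat g|\le C .
$$
By~\eqref{lin}, the term of the sum corresponding to $w\in\CC$ equals $g(y_w+e_w)-g(y_w)+O(\delta)$.

Let $\chi:\R\to[0,1]$ be smooth, compactly supported, and equal to $1$ on $[-1,1]$. Write $\chi(s)=\int\lambda(\tau)e^{i\tau s}\dd\tau$. In the Fourier integral for $g(y_w+e_w)-g(y_w)$, we insert the partition $1=\chi+(1-\chi)$, evaluated at $\langle\xi,e_w\rangle/\delta$. The part with $\chi$ equals
$$
\int_\R\bigl(\lambda(\tau-\delta)-\lambda(\tau)\bigr)\,g(y_w+\tau e_w/\delta)\,\dd\tau=O(\delta).
$$
We sum the parts with $1-\chi$ over each cell before taking absolute values. This gives a bound that no longer involves $\varphi$:
\begin{equation}\label{W}
W(x)\le C\delta+C\sum_\CC\int_{\xi\in\Pi H,\ \|\xi\|\le\delta^{-44}}|Z_\CC(x,\xi)|\,\dd\xi .
\end{equation}
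Here, with $p=\Lambda^*\xi$,
$$
Z_\CC(x,\xi)=N^{-mt}\sum_{w\in\CC}c_w(\xi)\,e^{i\langle\sigma_w^*p,\,x-\hat x\rangle}.
$$
The coefficients $c_w(\xi)$ do not depend on $x$ and satisfy $|c_w(\xi)|\le2$. They vanish unless $|\langle p,v_w\rangle|>\delta$, because $\langle\xi,e_w\rangle=\langle p,v_w\rangle$.

\smallskip
{\it Step 4: Orthogonality.} Take an integrable function $\psi\ge0$ on $\R^m$ such that $\psi\ge1$ on $[-1,1]^m$ and its Fourier transform is supported in the unit ball. Majorise the indicator of $Q$ by $\psi((x-\hat x)/\rho)$ and expand the square. We get
\begin{equation}\label{orth}
\frac1{|Q|}\int_Q|Z_\CC(x,\xi)|^2\dd x\le CN^{-2mt}\,\#\bigl\{(w,w')\in\CC\times\CC\text{ satisfying \eqref{pair}}\bigr\},
\end{equation}
where the condition on the pair is
\begin{equation}\label{pair}
|\langle p,v_w\rangle|>\delta,\qquad|\sigma_w^*p-\sigma_{w'}^*p|\le\delta^{-28}.
\end{equation}

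We claim that~\eqref{pair} makes $(\hat x,w,w')$ resonant. We use the vector $p=\Lambda^*\xi$ and the states $u_{-t}=\gamma(x_{-t})$, $u'_{-t}=\gamma(x'_{-t})$, so that $u_0=U_w(\hat x)$.

Condition (i) follows from~\eqref{Psi} and the bound $\|u_0-z\|\le C\delta^{50}$. Hence~\eqref{pbound} holds.

To check (ii), let $v$ be the difference at time $-2n$ between the trajectories issued from $\gamma'(x_{-t})$ and $\gamma(x_{-t})$ along the word $w$. Then $\|v\|\le\delta^{39}$. By Taylor's formula and~\eqref{slack},
$$
\langle p,v_w\rangle=\langle p_{2n},v\rangle+O(\delta^{-45}\delta^{-1}\delta^{78}).
$$
So the first inequality in~\eqref{pair} gives $\|p_{2n}\|\ge\frac12\delta^{-38}$. On the other hand, (S3) says that $\|p_l\|\le N^{-10}\|p_{l-1}\|+C\|\mathsf Pb_l\|$. Iterating over $n<l\le2n$, we obtain
$$
\|p_{2n}\|\le\delta^{10}\delta^{-45}+2C\max_{n<l\le2n}\|\mathsf Pb_l\| .
$$
These two bounds imply (ii) for large $j$.

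Finally, the chain rule gives
$$
\sigma_w^*p=\sum_{l=1}^tN^{-l}DF(x_{-l})^*b_l+N^{-t}D\gamma(x_{-t})^*p_t ,
$$
and similarly for $w'$. By~\eqref{pbound}, the terms with $l>19n$ and the last term add up to $O(\delta^{19-45})$. So the second inequality in~\eqref{pair} implies (iii). The claim is proved.

\smallskip
{\it Step 5: Summation.} By the claim, the right-hand side of~\eqref{orth} is at most $C\omega_\CC$, where $\omega_\CC$ is $N^{-2mt}$ times the number of pairs in $\CC\times\CC$ that are resonant at $\hat x$. This bound does not depend on $\xi$, and $\sum_\CC\omega_\CC\le\omega_j(\hat x)$. From~\eqref{W} and the Cauchy--Schwarz inequality,
$$
\frac1{|Q|}\int_QW\,\dd x\le C\delta+C\delta^{-44M}\bigl(h^{-m}\kappa^j\bigr)^{1/2}\omega_j(\hat x)^{1/2}.
$$
Now average over the cubes $Q$. Using the choice of $\hat x$, Jensen's inequality, and (TR), we get
$$
\int_IW\,\dd x\le C\delta+C\delta^{-45M}h^{-m/2}h^{3m}.
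$$
By~\eqref{m0}, $h^{2m}\le h^{400rM}=\delta^{50M}$. This proves~\eqref{key} and the theorem.\qed

\section{Forces satisfying the transversality hypothesis}\label{s-forces}

Let $\{f_\mathbf k,\ \mathbf k\in\Z^m\}$ be the real trigonometric basis on $\T^m$, and let $\zeta_\mathbf k$ be independent standard Gaussian vectors in the finite-dimensional space $E_0$. Put
$$
G=\sum_{\mathbf k\in\Z^m}(1+|\mathbf k|)^{-m/2-r-1}\,\zeta_\mathbf k\,f_\mathbf k .
$$
Almost surely, $G$ belongs to $C^{r+\alpha}$ for every $\alpha<1$. Its Cameron--Martin space is the Sobolev space $H^{m/2+r+1}(\T^m,E_0)$.

\begin{theorem}\label{t-typ}
Assume {\rm(S1)--(S3)}, $N\ge N_0$, and~\eqref{m0}. Let $F_0\in C^r(\T^m,E)$ and $F=F_0+G$. Then {\rm(TR)} holds almost surely on the event $\{\sup\|F\|<R\}$.
\end{theorem}

\begin{proof}
Fix $A_0$, and let $\Omega_0$ be the event that $\sup\|F\|<R$ and $\|F\|_{C^2}<A_0$. It suffices to prove that, for large $j$,
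\begin{equation}\label{mean}
\E\Bigl(\mathbf1_{\Omega_0}\int_I\omega_j(x)\,\dd x\Bigr)\le h^{7m}.
\end{equation}
Indeed, by Markov's inequality, the probability that $\Omega_0$ occurs and the bound in (TR) fails at scale $j$ is then at most $h^m$. We conclude by the Borel--Cantelli lemma and by letting $A_0\to\infty$.

\smallskip
{\it Step 1: Close returns.} Put $\e=h^8$, so that $\e^r=\delta$. Resonance of $(x,w,w')$ depends on $F$ only through $F$ and $DF$ at the points of the list
\begin{equation}\label{list}
x_{-1},\dots,x_{-t};\qquad x'_{-1},\dots,x'_{-t};\qquad x,Tx,\dots,T^{j-1}x .
\end{equation}
Call the triple \emph{separated} if each $x_{-l}$ with $n<l\le2n$ is at distance at least $\e$ in $\T^m$ from all other entries of the list.

Let $x,w,w'$ be independent and uniformly distributed. Then $x_{-t}$ is uniform. The difference of two unprimed entries is a non-zero integer multiple of $x_{-t}$, so it is uniform too. The probability that it is smaller than $\e$ is at most $(2\e)^m$. Next, given $x$ and $w'$, the point $x_{-l}$ is uniform on a lattice of mesh $N^{-l}\le\e$. So it falls within $\e$ of a given primed entry with probability at most $(3\e)^m$. Hence the triples that are not separated have measure at most
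$$
n(2t+j)(3\e)^m\le\tfrac12h^{7m}
$$
for large $j$. It remains to show that a fixed separated triple is resonant, with $\Omega_0$ occurring, with probability at most $\frac12h^{7m}$. We fix such a triple and an index $l\in(n,2n]$ for which (ii) is to hold.

\smallskip
{\it Step 2: Varying one derivative.} Choose smooth functions $\chi_1,\dots,\chi_m$, supported in the open unit ball of $\R^m$, with $\chi_i(0)=0$ and $\partial_k\chi_i(0)=\delta_{ik}$. Let $\VV$ be the linear span of the maps
$$
y\mapsto\e\,\chi_i\bigl((y-x_{-l})/\e\bigr)\,\eta,\qquad1\le i\le m,\quad\eta\in E_0 .
$$
Their Cameron--Martin norms are at most $C\e^{-r}\|\eta\|$. Decompose $G=G^\VV+G^\perp$ into independent Gaussian parts, where $G^\VV\in\VV$ is standard for the Cameron--Martin norm. Then the matrix $DG^\VV(x_{-l})$ has covariance at least $C^{-1}\e^{2r}\,\mathrm{Id}=C^{-1}\delta^2\,\mathrm{Id}$.

Since the triple is separated, $G^\VV$ vanishes at all points of~\eqref{list}, and $DG^\VV$ vanishes at all of them except $x_{-l}$. From now on we fix $G^\perp$. This fixes the values of $F$ on the list, and we may assume that they lie in $B_E(R)$. It therefore fixes the map $\Psi_x$, and also all the trajectories and pull-backs~\eqref{pull}, as functions of $(u_{-t},u'_{-t},p)$. The sum in (iii) takes the form
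\begin{equation}\label{sum}
\Sigma=\Sigma^\perp+N^{-l}DG^\VV(x_{-l})^*\mathsf Pb_l ,
\end{equation}
where $\Sigma^\perp$ and $b_l$ do not depend on $G^\VV$.

Suppose $\|\mathsf Pb_l\|\ge\frac12\delta^{-37}$. Since $N^{-l}\ge\delta^2$, the Gaussian vector $\Sigma\in\R^m$ has covariance at least $C^{-1}\delta^{-68}\,\mathrm{Id}$. Hence
\begin{equation}\label{anti}
\IP\bigl\{|\Sigma|\le3\delta^{-28}\ \big|\ G^\perp\bigr\}\le(C\delta^{6})^m .
\end{equation}

\smallskip
{\it Step 3: Reduction to finitely many data.} Conditions (i)--(iii) involve the initial states only through $u_{-19n}$ and $u'_{-19n}$. Since $t-19n\ge j$, Lemma~\ref{l-cover}(a) provides at most $\kappa^j$ trajectories along $w$ such that any possible $u_{-19n}$ is within $C\delta^{50}$ of the corresponding state of one of them. The same holds for $w'$. Replacing a trajectory by its representative changes the later states by $O(\delta^{49})$, and changes $\Lambda=D_u\Psi_x(u_0)$ by $O(\delta^{48})$.

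For each representative along $w$, let $\Pi$ be the projection given by Lemma~\ref{l-cover}(b) for $\Lambda$. Any $p$ satisfying (i) lies within distance $3$ of the space $\Lambda^*\Pi H$, which has dimension at most $M$, and $\|p\|\le\delta^{-45}$. So $p$ is within distance $4$ of a point in a fixed set of at most $C\delta^{-45M}$ vectors.

Altogether we have at most $C\kappa^{2j}\delta^{-45M}\le C\delta^{-47M}$ choices of representative data, and they do not depend on $G^\VV$. By~\eqref{slack} and~\eqref{pbound}, passing from $(u_{-t},u'_{-t},p)$ to its representative changes each $b_k$ and $b'_k$ with $k\le19n$ by $O(\delta^{-1})$. On $\Omega_0$, it changes $\Sigma$ by $O(\delta^{-1})$ as well. Thus, if the triple is resonant with the index $l$ and $\Omega_0$ occurs, some representative satisfies
$$
\|\mathsf Pb_l\|\ge\tfrac12\delta^{-37},\qquad|\Sigma|\le3\delta^{-28}.
$$
Apply~\eqref{anti} to each representative, integrate over $G^\perp$, and sum over $l$. For large $j$, the probability of resonance is at most
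$$
Cn\,\delta^{-47M}(C\delta^6)^m\le\delta^{m}\le\tfrac12h^{7m}.
$$
By Fubini's theorem, this proves~\eqref{mean}.
\end{proof}

\section{Application to the two-dimensional Navier--Stokes system}\label{s-NS}

Consider~\eqref{NS} in a bounded domain $D\subset\R^2$ with smooth boundary, with the no-slip condition and any $\nu>0$. Let $H$ be the usual space of square-integrable divergence-free vector fields tangent to the boundary. Put $V=H\cap H_0^1(D,\R^2)$ and $E=L^2(0,1;H)$. A function $F:\T^m\to E$ and a point $x\in\T^m$ define the force
\begin{equation}\label{force}
\eta(k+s)=F(T^kx)(s),\qquad0\le s<1,\quad k\ge0 .
\end{equation}
The values $u_k=u(k)$ of the solution satisfy~\eqref{sys}, where $S(u(0),\eta)=u(1)$.

\begin{theorem}\label{t-NS}
For any $\nu>0$, $R>0$, and $r\ge2$, the Main Theorem applies to~\eqref{NS}, \eqref{force}, with $C_0=0$. In particular, given any $1$-periodic force $f\in E$, there are $N$ and $m$ with the following property. There exist functions $F$, arbitrarily close in $C^r$ to the constant $f$, for which the system has finitely many physical measures, and these describe the trajectories of $(x,u)$ for all $u\in H$ and almost all $x$.
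\end{theorem}

\begin{proof}
We use the following standard facts; see~\cite[Chapter~2]{KS-book} and~\cite{Temam}. The map $S:H\times E\to V$ is smooth, and it is bounded on bounded sets together with its first two derivatives. This gives the required smoothness and (S2). The energy inequality gives (S1) with $C_0=0$ and $q=e^{-\nu\lambda_1/2}$, where $\lambda_1$ is the first Stokes eigenvalue.

It remains to check (S3). Let $(u(0),\eta)$ range over a bounded set. Given $p\in H$, let $\mathsf p(s)$, $0\le s\le1$, solve the adjoint of the equation linearised around $u$, with $\mathsf p(1)=p$. Then
$$
D_uS^*p=\mathsf p(0),\qquad D_\eta S^*p=\mathsf p\in E .
$$
The reference solution is bounded in $L^2(0,1;V)\cap C([0,1];H)$. So the energy estimate and Ladyzhenskaya's inequality give
$$
\|\mathsf p(0)\|\le C\|\mathsf p(s)\|\quad\text{for $0\le s\le1$},\qquad\|\mathsf p\|_{\mathcal Y}\le C\|p\|,
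$$
where $\mathcal Y=L^2(0,1;V)\cap H^1(0,1;V')$. Integrating the first bound in $s$, we get $\|\mathsf p(0)\|\le C\|\mathsf p\|_E$. By the Aubin--Lions lemma, $\mathcal Y$ is compactly embedded in $E$. So for any $\theta>0$ there is a finite-rank orthogonal projection $\mathsf P$ in $E$ such that $C\|\mathsf p-\mathsf P\mathsf p\|_E\le\theta\|p\|$. Hence
$$
\|\mathsf p(0)\|\le\theta\|p\|+C\|\mathsf P\mathsf p\|_E ,
$$
which is (S3). For the last assertion, take $R=\|f\|_E+1$ and recall that a property holding for almost every $F$ holds on a dense set.
\end{proof}

The same proof works on the two-dimensional torus for vector fields with zero mean.

\section{Appendix: a covering lemma}

The following is a form of the classical argument for the finite dimension of attractors; cf.~\cite{Temam}. It is the only place where we need compactness of the derivative of $S$.

\begin{lemma}\label{l-cover}
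Assume {\rm(S1)} and {\rm(S2)}, and let $\theta>0$. There are integers $\kappa,M\ge1$ with $\kappa\le2^{M+1}$ and the following property. For any $j\ge1$ and any $\eta_1,\dots,\eta_j\in B_E(R)$, the composition $\Psi$ of the maps $S(\cdot,\eta_i)$ satisfies:
\begin{enumerate}[label=\rm(\alph*)]
\item $\Psi(X)$ is a union of at most $\kappa^j$ sets of diameter at most $\theta^j\diam X$;
\item for each $u\in X$, there is an orthogonal projection $\Pi$ of rank at most $M$ such that $\|D\Psi(u)-\Pi D\Psi(u)\|\le2(2\theta)^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_V$ bound the norm of $D_uS:H\to V$ on $X\times B_E(R)$. Cover the ball of radius $L_V$ in $V$ by $\kappa$ sets of diameter at most $\theta$ in $H$, and choose $M$ with $\kappa\le2^{M+1}$. Since $X$ is convex, $S(\cdot,\eta)$ maps any subset of $X$ of diameter $\varrho$ into a ball of radius $L_V\varrho$ in $V$. So the image is a union of at most $\kappa$ sets of diameter at most $\theta\varrho$. Iteration gives (a).

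The same argument applies to the linear maps $D_uS$. Hence the image of the unit ball under the compact operator $D\Psi(u)$ is covered by $\kappa^j$ sets of diameter at most $2\theta^j$. If the $(M+1)$-th singular value $s$ of $D\Psi(u)$ is positive, this image contains an $(M+1)$-dimensional ball of radius $s$. Comparing volumes, we get
$$
s^{M+1}\le\kappa^j(2\theta^j)^{M+1},
$$
so $s\le2(2\theta)^j$. It remains to let $\Pi$ be the projection onto the span of the first $M$ left singular vectors.
\end{proof}

\end{document}
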